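# Sharp bounds on thermal systematics in neutron-star tides

Claude

*Autonomous unpublished manuscript*

**Abstract.** Merger simulations heat neutron stars artificially, and individual examples have shown shifts of up to 25% in the tidal deformability $\Lambda$. We determine this shift in general relativity for a general equation of state and an arbitrary hydrostatic heating profile. To leading order in a single thermal integral, it is given by an explicit kernel. The error is uniform over profiles, including those that double the stellar radius. Outside the cold surface the kernel has a closed form that involves the nuclear physics only through $M$, $\Lambda$ and $d\Lambda/dM$. We deduce asymptotically optimal bounds on the bias. For heating confined to an envelope, we also obtain an exact formula and an explicit bound valid at any temperature.

## I. Introduction

Gravitational waves from neutron-star binaries constrain dense matter through the tidal deformability [1–4]. Measurements with the Einstein Telescope and Cosmic Explorer will rely on waveform models calibrated against simulations. We therefore need to know how far the deformability of a simulated star lies from that of the cold star it is meant to represent.

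Gittins, Matur, Andersson and Hawke [5] showed that the difference can be large. They placed equilibrium stars in temperature profiles taken from two merger simulations. The radii roughly doubled, and $\Lambda$ grew by 16% and 25%. They concluded that the heating must be either reduced or corrected for. Gieg *et al.* [6] applied the same procedure to further models. Entropy evolution [7], entropy-based flux limiting [8] and a well-balanced scheme [9] have since reduced the heating considerably. These developments leave open how much heating is acceptable, and which diagnostic decides the matter.

Equilibrium calculations suggest that the radius is a poor diagnostic. For selected thermal prescriptions it changes far more than $\Lambda$ does [10,11], and the cold crust behaves similarly [12]. The closest general treatments are the linear-response calculations of Li *et al.* [13] and of Hu, Gao and Shao [14]. They expand in the change of energy density at fixed pressure, which has to be relatively small throughout the star. In a hot envelope this relative change is of order unity, and the matter occupies a region where the cold star has none.

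Here we remove that restriction. We rewrite the structure and tidal equations so that the matter enters through the pressure alone. A hot envelope is then a small perturbation, even when it is as thick as the star. This leads to a correction formula for general profiles, a closed form for surface heating and optimal worst-case bounds. All results are analytic. The proofs are given in the appendices, and we set $G=c=1$.

## II. Measuring the artificial heat

As in Ref. [5], we model the heated star as a static, spherical perfect fluid, with

$$ds^2=-e^{2\Phi}dt^2+\frac{dr^2}{f}+r^2d\Omega^2,\qquad f=1-\frac{2m}{r}.$$

With a dot denoting $r\,d/dr$, the structure equations are

$$\dot m=4\pi r^3\varepsilon,\qquad \dot p=-(\varepsilon+p)q,\qquad q\equiv\dot\Phi=\frac{m+4\pi r^3p}{rf}. \tag{1}$$

The cold equation of state $\varepsilon_0(p)$ is positive and non-decreasing, with finite enthalpy [15]

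$$h(p)=\int_0^p\frac{dp'}{\varepsilon_0(p')+p'}. \tag{2}$$

The cold reference star has central pressure $p_{\rm c}$, mass $M_0$, finite radius $R_0$ and deformability $\Lambda_0$. We assume that $\varepsilon_0$ is twice continuously differentiable near $p_{\rm c}$, while phase transitions are allowed elsewhere. We also assume that $dM/dp_{\rm c}\neq0$, and write $\Lambda'=d\Lambda/dM$ for the slope of the cold sequence at $M_0$.

A *hot star* is any regular solution of Eq. (1) with finite radius and piecewise continuous $\varepsilon\ge0$. We measure its departure from cold matter by

$$\theta=1-\frac{\varepsilon+p}{\varepsilon_0(p)+p},\qquad \Pi=\int p\,|\theta|\,dV,\qquad dV=4\pi r^2dr. \tag{3}$$

Errors in temperature and in composition both enter through $\theta$. We allow either sign and require only $\theta\ge-1$. In a thermally supported envelope $\theta\approx1$, so that $\Pi$ reduces to $\int p\,dV$.

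Where the heating is locally weak, $\Pi$ is simply related to the deposited heat. Raise the entropy per baryon $s$ at fixed pressure, in chemical equilibrium. The first law and a Maxwell relation give

$$d\varepsilon=(\varepsilon+p)\frac{dn_{\rm b}}{n_{\rm b}}+n_{\rm b}T\,ds,\qquad \frac{dn_{\rm b}}{n_{\rm b}}=-\frac{\nabla_{\rm ad}}{p}\,n_{\rm b}T\,ds,$$

where $\nabla_{\rm ad}=(\partial\ln T/\partial\ln p)_s$. To first order, a shell that receives heat $dQ$ therefore has

$$p\,\theta\,dV=\Big(\nabla_{\rm ad}-\frac{p}{\varepsilon+p}\Big)\sqrt f\,dQ. \tag{4}$$

## III. Impact on the static tide

It is convenient to introduce

$$P=4\pi r^2p,\quad \gamma=q^2f,\quad U=\gamma+2P,\quad k=\sqrt{1+U}=(1+q)\sqrt f,\quad v=\frac{\sqrt\gamma}{k}=\frac{q}{1+q}. \tag{5}$$

Let $H$ be the static quadrupolar metric perturbation [3], and define

$$u=\sqrt f\,\Big(\frac{\dot H}{H}+2+2q-z\Big),\qquad z=\frac{4\pi r^2(\varepsilon+3p)}{qf}. \tag{6}$$

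Appendix A shows that the tidal equation becomes

$$\dot u=\frac{4-u^2}{\sqrt f}+(3+3q-2z)u,\qquad u(0)=1. \tag{7}$$

In vacuum $z=0$, $q=M/(r-2M)$ and

$$H=r(r-2M)+\tfrac{15}{8}\Lambda M^2\,Q_2^2(r/M-1), \tag{8}$$

where $Q_2^2(x)=\tfrac32(x^2-1)\ln\frac{x+1}{x-1}-\frac{3x^3-5x}{x^2-1}$.

We now define a kernel $K(r)$, evaluating every quantity on the cold star. For $r\ge R_0$,

$$\boxed{K(r)=\frac{H^2\,(6u^2-4ku-8)}{15M_0^5\,\gamma}-\Lambda'\,\frac{4r-7M_0}{M_0}.} \tag{9}$$

By Eq. (8), this is an explicit function of $r$, $M_0$, $\Lambda_0$ and $\Lambda'$. For $r<R_0$ we set $K=qJ/(4\pi r^3p)$, where

$$\begin{aligned}
\dot J&=-4\pi r^2(\varepsilon+p)(1+q)S,\\
\dot B&=-4\pi r^2(\varepsilon+3p)(1+q)S,\\
\dot\Psi&=(1+q)\Big[2\Psi+\frac{v(1-v^2)B}{2\gamma}+\frac{a(4+u^2)}{k}-\frac{a\gamma(4-u^2)}{2k^3}\Big],\\
\dot a&=(1+q)(2u/k-1)\,a,\\
S&\equiv\frac{vB}{\gamma}+8\Psi+\frac{2a(4+u^2)}{k}.
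\end{aligned} \tag{10}$$

These linear equations are integrated inwards from the surface values

$$J=0,\quad B=-M_0\Lambda',\quad a=\frac{r\sqrt f\,H^2}{15M_0^5\gamma},\quad \Psi=\frac{(1-v)B}{2\gamma}-\frac a2\Big(u+\frac{4-u^2}{k}\Big). \tag{11}$$

They contain no thermodynamic derivatives, and one integration serves for all heating profiles.

For a hot star with mass $M$ and deformability $\Lambda$, define the bias

$$\mathcal B=\Lambda-\Lambda_0-\Lambda'(M-M_0).$$

This is the displacement from the tangent to the cold $\Lambda(M)$ curve. At equal gravitational mass it is simply $\Lambda-\Lambda_0$.

**Theorem 1.** *The kernel $K$ is continuous on $[0,\infty)$. For any $R_*>R_0$ there are positive constants $r_1$, $\epsilon_*$ and $C$, depending only on the cold model and $R_*$, with the following property. Every hot star with radius at most $R_*$ and*

$$\epsilon\equiv\sup_{r<r_1}|\theta|+\Big|\frac{p(0)}{p_{\rm c}}-1\Big|+\Big(\frac{\Pi}{M_0}\Big)^{1/2}\le\epsilon_*$$

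*satisfies*

$$\Big|\mathcal B-\int K\,p\,\theta\,dV\Big|\le C\left[\Pi\,h(\epsilon p_{\rm c})+(M-M_0)^2\right]. \tag{12}$$

The integral runs over the hot star, and $h(\epsilon p_{\rm c})\to0$ as $\epsilon\to0$. The heating needs to be pointwise weak only in a small central ball. Elsewhere neither the temperature nor the displacement of the matter is assumed small.

The theorem also determines the worst case when only $\Pi$ is known. Set $\bar K=K$ for $r\le R_0$, and

$$\bar K(r)=\frac{\int_{R_0}^rKf^{-2}\,dV}{\int_{R_0}^rf^{-2}\,dV}\quad\text{for }r>R_0,\qquad f=1-\frac{2M_0}{r}.$$

**Corollary.** *Consider hot stars with radius at most $R_*$, $\theta\ge0$, and $\varepsilon\ge3p$ for $r>R_0$. As $\epsilon\to0$ with $M-M_0=O(\Pi)$,*

$$\Big[\min_{r\le R_*}\bar K-o(1)\Big]\Pi\le\mathcal B\le\Big[\max_{r\le R_*}\bar K+o(1)\Big]\Pi. \tag{13}$$

*Neither constant can be improved.*

For an envelope we can dispense with the expansion altogether. At each radius of a star, consider the vacuum solution with the same values of $r$, $U$ and $A\equiv\gamma u$, and mark its quantities with hats. Thus

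$$\hat v=\frac{\sqrt U}{k},\qquad \hat q=\frac{\hat v}{1-\hat v},\qquad \hat M=\frac{r\hat v}{1+\hat v},\qquad \hat u=\frac AU,$$

while $\hat\Lambda$ and $\hat H$ follow from Eqs. (6) and (8). At the surface, $(\hat M,\hat\Lambda)=(M,\Lambda)$. We also write $m_{\rm T}=re^\Phi\sqrt\gamma$ for the Tolman mass, $\chi=\sqrt{U/\gamma}$ and $\beta=(1+q)/(1+\hat q)\le1$.

**Theorem 2.** *Every hot or cold star satisfies $1\le\chi\le M/m_{\rm T}$ and, exactly,*

$$d\hat M=\beta\Big[\frac4{\hat q}+\frac{2\chi}{1+\chi}\Big]p\,dV,\qquad d\hat\Lambda=\beta\,\frac{\hat H^2\left[(4+2\chi^2)\hat u^2-4k\hat u-8\right]}{15\hat M^5U}\,p\,dV. \tag{14}$$

*With a subscript ${\rm b}$ denoting values at any radius $r_{\rm b}>0$ in the star,*

$$0\le M-\hat M_{\rm b}\le\int_{r>r_{\rm b}}\frac{4r}{\hat M_{\rm b}}\,p\,dV,\qquad \Lambda-\hat\Lambda_{\rm b}\le\Big(\frac{M}{m_{\rm T,b}}\Big)^2\int_{r>r_{\rm b}}g(r,\hat M_{\rm b})\,p\,dV, \tag{15}$$

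$$g(r,M)=\frac{8r^2(r-2M)^2(9r^2-18Mr+10M^2)}{15M^7}.$$

*If $\hat u_{\rm b}\ge5/3$, $r_{\rm b}\ge3M$ and $M\le1.2\,m_{\rm T,b}$, then also $\Lambda\ge\hat\Lambda_{\rm b}$.*

Suppose the heating is confined to $r>r_{\rm b}$. The cold star with the same central pressure then has the same $\hat M_{\rm b}$ and $\hat\Lambda_{\rm b}$. If it meets the three conditions at the end of the theorem, the right-hand sides of Eq. (15) bound $M-M_0$ and $\Lambda-\Lambda_0$ from above. These bounds hold at any temperature and contain no undetermined constant. Equation (14) also identifies the small parameter in an envelope as $\chi-1$, which is controlled by the overlying fraction of the mass.

Table I illustrates Eq. (9) for a typical neutron star.

**Table I.** The closed-form kernel for $M_0/R_0=0.16$, $\Lambda_0=600$ and $d\ln\Lambda/d\ln M=-6$, the usual approximate slope [16].

| $r/R_0$ | 1 | 1.25 | 1.5 | 2 |
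|---|---|---|---|---|
| $M_0K/\Lambda_0$ | 187 | 811 | $2.74\times10^3$ | $1.83\times10^4$ |

For this star, heating at the surface produces a 1% bias when $\Pi\approx5\times10^{-5}M_0$. At twice the cold radius the kernel is a hundred times larger, an effect that a response function defined only inside the cold star cannot describe. The function $g$ exceeds the first term of Eq. (9) by 5% at $1.5R_0$ and by 1% at $2R_0$, so little is lost in the bound on $\Lambda$ for extended material.

Reference [5] attributed the growth of $\Lambda$ to the inflated radius, through $\Lambda\propto R^5$. Our results show that the controlling quantity is $\Pi$. Appendix C exhibits stars whose radius tends to any prescribed value above $R_0$ while $\mathcal B\to0$. Likewise, a peak temperature that fails to fall with resolution does not by itself imply a persistent error in $\Lambda$.

Finally, consider weak heating at fixed baryon mass, the comparison made in Ref. [5]. The first law for relativistic stars gives $M-M_0=\int e^\Phi dQ$ to first order [17]. Equations (4) and (12) then yield

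$$\Lambda-\Lambda_0\simeq\int\Big[\Big(\nabla_{\rm ad}-\frac p{\varepsilon+p}\Big)\sqrt f\,K+e^\Phi\Lambda'\Big]dQ. \tag{16}$$

The shift need not be positive. For $\Lambda'<0$, heat lowers $\Lambda$ wherever $\nabla_{\rm ad}$ is sufficiently close to $p/(\varepsilon+p)$. For surface heating of the star in Table I, with $\nabla_{\rm ad}=2/5$, a 1% shift corresponds to $Q\approx1.8\times10^{-4}M_0$. This is about 0.15 MeV per baryon, averaged over the whole star.

## IV. Remaining cautions

We have replaced case-by-case estimates of the thermal bias in $\Lambda$ with a general formula and optimal bounds. The required input, $p\theta$, follows from the local fluid state and the cold equation of state. It could therefore be monitored during an inspiral and used to correct or bound the deformability of the simulated stars.

The scope of these results should be kept in mind. Like Ref. [5], we assume that the heated star is close to spherical hydrostatic balance, which excludes winds and Roche-lobe overflow. Theorem 1 is asymptotic, and we have not evaluated its constant $C$. The explicit bounds at finite heating are those of Theorem 2. The constants in Eq. (13) are optimal among hydrostatic profiles, and requiring convective stability may narrow the range. We have not applied the formulae to simulation data.

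Our analysis also concerns only the static tide. The $g$-mode frequencies depend on entropy gradients, and nothing here shows that a small $\Pi$ protects them. The mode shifts reported in Ref. [5] remain a separate concern.

## Appendix A: Equations without the energy density

Let $w=4\pi r^2(\varepsilon+p)/(qf)$. Equation (1) implies

$$\begin{aligned}
\dot f&=2qf(1-w), & q(z-w)&=1+2q-1/f,\\
\dot q&=q(z-1-2q+qw), & \dot z&=z(3-z+qw)-qw(3+d\varepsilon/dp).
\end{aligned} \tag{A1}$$

Here $d\varepsilon/dp$ is taken along the background, as in Ref. [5]. For $y=\dot H/H$, the standard tidal equation [3,4] reads

$$\dot y+y^2+(1+2q-qw)y+qw\Big(5+\frac{d\varepsilon}{dp}\Big)+2+4q-4q^2-\frac8f=0. \tag{A2}$$

Substitute $u=\sqrt f\,(y+j)$, with $j=2+2q-z$, into Eq. (7). The result is

$$\dot y+y^2+(1+2q-qw)y+\dot j+j(z-1-qw)-4/f=0.$$

By Eq. (A1),

$$\dot j+j(z-1-qw)=4qz-2-4q-4q^2+qw(1+d\varepsilon/dp).$$

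Eliminating $qz$ with the second identity in Eq. (A1) reproduces Eq. (A2).

Equation (7) is a relativistic counterpart of the Clairaut–Radau equation [18]. At a density jump $[\varepsilon]$, continuity of $u$ is the usual junction condition $[y]=4\pi r^3[\varepsilon]/(m+4\pi r^3p)$ [19]. We therefore use Eq. (7) for all profiles. Its solution remains positive, because $\dot u>0$ at $u=0$, and the term $-u^2$ keeps it finite.

Next, $\dot\gamma=2\gamma(z-1-q)$ and $\dot P=2P-\gamma w$, while $\gamma(z-w)=2qP$. Hence

$$\dot U=(1+q)(8P-2U),\qquad \dot A=(1+q)\Big[A+\frac{4\gamma-A^2/\gamma}{k}\Big]. \tag{A3}$$

For $Y=(\ln r,U,A)$, we obtain

$$\frac{dY}{d\Phi}=F(Y,p)\equiv\frac1v\Big(1-v,\;8P-2U,\;A+\frac{4\gamma-A^2/\gamma}{k}\Big), \tag{A4}$$

where $\gamma=U-2P$, $k=\sqrt{1+U}$ and $v=\sqrt\gamma/k$. The energy density has dropped out. Moreover, $F$ is smooth wherever $\gamma>0$, including at $p=0$. The combination $r^2e^{2\Phi}U$ extends the monotonic quantity $m^2+8\pi r^4p$ of Newtonian stellar structure (cf. Ref. [20]).

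In vacuum, $M=rv/(1+v)$ and $\Lambda$ are smooth functions of $Y$, constant along the flow. The Wronskian of the two solutions in Eq. (8) gives $rfH^2\,\delta y=-15M^5\,\delta\Lambda$ at fixed $r$ and $M$. This determines $\partial_A\Lambda$. Scale invariance gives $\partial_{\ln r}\Lambda=0$, and constancy along the flow then fixes $\partial_U\Lambda$. Thus

$$\nabla_YM=M\Big(1,\frac{1-v}{2U},0\Big),\qquad \nabla_Y\Lambda=-\frac{r\sqrt f\,H^2}{15M^5U}\Big(0,\;\frac u2+\frac{4-u^2}{2k},\;1\Big). \tag{A5}$$

## Appendix B: Response calculation

Here we prove Theorem 1. We use units with $M_0=1$ and write $\Delta$ for hot-minus-cold differences. The symbol $\lesssim$ hides constants that depend only on the cold model and $R_*$. Set $\delta=|p(0)/p_{\rm c}-1|$.

**1. The central ball.** For $r<r_1$, use the variables $X=(p,\omega,u)$ with $\omega=m/r^3$. Equations (1) and (7) take the form $\dot X=\mathcal G(r,X,\theta)$, where

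$$\dot\omega=4\pi\varepsilon-3\omega,\qquad q=\frac{r^2(\omega+4\pi p)}{1-2r^2\omega},\qquad z=\frac{4\pi(\varepsilon+3p)}{\omega+4\pi p}.$$

For small $r_1$ and $\epsilon$, the pair $(p,\omega)$ stays near its cold central value, $z$ stays near 3, and $\mathcal G$ is $C^2$ in $(r^2,X,\theta)$.

Define $\mathsf H\phi=r^{-3}\int_0^r\phi\,r'^2dr'$. Subtracting the hot and cold equations gives

$$\Big|\frac{d\Delta p}{dr}\Big|\lesssim r\,(|\theta|+|\Delta p|+|\Delta\omega|),$$

$$|\Delta\omega|\lesssim\mathsf H(|\theta|+|\Delta p|),\qquad |\Delta u|\lesssim\mathsf H(|\theta|+|\Delta p|+|\Delta\omega|).$$

The last estimate holds because the damping coefficient in the equation for $\Delta u$ is $(u+u_0)/\sqrt f+2z-3-3q\ge3$. The constants in these three estimates do not grow when $r_1$ is reduced.

Let $\|\cdot\|$ be the norm of $L^2((0,r_1),r^2dr)$. Hardy's inequality gives $\|\mathsf H\phi\|\le\frac23\|\phi\|$, and Cauchy–Schwarz gives $\int_0^{r_1}r|\phi|\,dr\le r_1^{1/2}\|\phi\|$. Fixing $r_1$ sufficiently small, we conclude that $\sup|\Delta X|\lesssim\epsilon$ and

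$$\sup|\Delta p|+\|\Delta X\|+|\Delta X(r_1)|\lesssim D\equiv\delta+\|\theta\|,\qquad \|\theta\|^2\lesssim\epsilon\Pi. \tag{B1}$$

**2. The pressure outside the ball.** In each star use $\tau=\Phi-\Phi(r_1)$ as the independent variable. Let $\tau_*$ be the value at which the cold solution reaches $r=2R_*$. Denote the inverse of $h$ by $\wp$, extended by zero to negative arguments. It is Lipschitz on the range we need. Set $\theta=0$ in vacuum.

Since $dh/d\tau=-(1-\theta)$, the hot pressure is

$$p(\tau)=\wp\Big(h_1-\tau+\int_0^\tau\theta\Big),\qquad h_1=h(p|_{r_1}).$$

We compare it with $p_\flat(\tau)=\wp(h_1-\tau)$, which differs from the cold profile $p_0(\tau)$ by $O(D)$. For any bounded $\phi$,

$$\int\phi\,(p-p_\flat)\,d\tau=\int\mathcal K_\phi(\tau,p(\tau))\,p\,\theta\,d\tau,\qquad \mathcal K_\phi(\tau,p)=\int_0^1\phi\big(\tau+h(p)-h(\xi p)\big)\,d\xi. \tag{B2}$$

To see this, switch the heating off beyond $\tau'$. The derivative of the resulting pressure with respect to $\tau'$ is $\theta(\tau')\,\wp'\big(h(p(\tau'))+\tau'-\tau\big)$ for $\tau>\tau'$, and zero otherwise. Multiply by $\phi(\tau)$, change the variable from $\tau$ to pressure, and integrate over $\tau'$.

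Now consider an initial part of $[0,\tau_*]$ on which $(Y,p)$ stays in a fixed small neighbourhood of the cold solution. There $dV/d\tau=4\pi r^3/q$ is bounded above and below. Apply Eq. (B2) with $\theta$ cut off at the end of this interval and $\phi=\operatorname{sgn}(p-p_\flat)$. It gives $\int|p-p_\flat|\,d\tau\lesssim\Pi$. The difference $p-p_\flat$ vanishes at $\tau=0$ and has a bounded derivative, because $|\theta|\le1$. Integrating the derivative of its square, and then applying Gronwall's inequality to Eq. (A4), we find

$$\sup|p-p_\flat|\lesssim\Pi^{1/2},\qquad \sup|\Delta Y|\lesssim D+\Pi. \tag{B3}$$

For small $\epsilon$ the solution cannot leave the neighbourhood, so these estimates hold on all of $[0,\tau_*]$. In particular, both stars are in vacuum at $\tau_*$.

**3. The outer response.** Let $L$ be a fixed linear combination of $M$ and $\Lambda$. Along the cold solution, define

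$$\frac{d\psi}{d\tau}=-\psi\cdot\partial_YF,\qquad \psi(\tau_*)=\nabla_YL,\qquad \phi=\psi\cdot\partial_pF.$$

The function $\phi$ is Lipschitz. Taylor expansion of $F$ and $L$, together with Eq. (B3), gives

$$\Delta L=\psi(0)\cdot\Delta Y(0)+\int\phi\,(p-p_0)\,d\tau+O(D^2+\Pi^{3/2}). \tag{B4}$$

Set $J=\psi\cdot F$. It vanishes in vacuum and obeys $dJ/d\tau=-(\varepsilon_0+p_0)\phi$, so $J=p_0\mathcal K_\phi(\tau,p_0)$. The derivative of $\int\phi\,p_\flat\,d\tau$ with respect to $h_1$ is $\wp(h_1)\mathcal K_\phi(0,\wp(h_1))$, which is Lipschitz in $h_1$. Hence

$$\int\phi\,(p_\flat-p_0)\,d\tau=J(0)\,\Delta h_1+O(D^2).$$

The remaining part of the integral in Eq. (B4) is given by Eq. (B2). Since $h$ is concave and $h(0)=0$, we have $|h(p)-h(p')|\le h(|p-p'|)$. For small $\epsilon$ this keeps the arguments of $\phi$ below $\tau_*$. It also gives

$$|\mathcal K_\phi(\tau,p)-\mathcal K_\phi(\tau',p')|\lesssim|\tau-\tau'|+h(|p-p'|).$$

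Define $K=q\,\mathcal K_\phi(\tau,p_0)/(4\pi r^3)$ on the cold solution. This function is continuous for $r>0$. At equal radius, the hot and cold values of $\tau$, $p$ and $q$ differ by $O(\epsilon)$. Concavity also gives $\epsilon\lesssim h(\epsilon p_{\rm c})$. Therefore

$$\Delta L=\zeta\cdot\Delta X\big|_{r_1}+\int_{r>r_1}Kp\theta\,dV+O\big(D^2+\Pi h(\epsilon p_{\rm c})\big). \tag{B5}$$

Here $\zeta$ is the covector $\psi\cdot dY+J\,dh$, restricted to fixed $r$ and expressed in the variables $X$.

**4. The central response.** Continue $\psi$, $J$ and $K$ inwards. The pair $(\psi,J)$ solves the adjoint of the autonomous cold system for $(Y,h)$ and annihilates its velocity $(F,-1)$. Its pairing with an infinitesimal variation of orbits is therefore constant and independent of their parametrisation. It follows that $\dot\zeta=-\zeta\cdot\partial_X\mathcal G$. In the variables $(Y,h)$, the heating appears only as a term $q\theta$ in $\dot h$. Hence

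$$\zeta\cdot\partial_\theta\mathcal G=qJ=4\pi r^3p_0K. \tag{B6}$$

Let $Z=\partial X/\partial p_{\rm c}$ along the cold sequence. Equation (B5) with $\theta=0$ shows that $L$ is differentiable along this sequence, with $dL/dp_{\rm c}=\zeta\cdot Z$. Now choose $L=\Lambda-\Lambda'M$, so that $\Delta L=\mathcal B$ and $\zeta\cdot Z=0$. A similar subtraction of the motion along the sequence is used in Ref. [14].

The matrix $\partial_X\mathcal G$ differs by $O(r^2)$ from a constant triangular matrix with eigenvalues $0$, $-3$ and $-5$. By Levinson's theorem on integrable perturbations of constant systems [21], the adjoint equation has a basis of solutions asymptotic to $r^0$, $r^3$ and $r^5$ times the corresponding left eigenvectors. As $r\to0$, $Z$ tends to a non-zero null vector of the constant matrix. The condition $\zeta\cdot Z=0$ thus removes the first solution, and $\zeta/r^3$ has a finite limit. By Eq. (B6), $K$ is continuous at the centre.

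Now integrate

$$r\frac{d}{dr}(\zeta\cdot\Delta X)=\zeta\cdot\left[\theta\,\partial_\theta\mathcal G+O(|\Delta X|^2+\theta^2)\right]$$

over the ball. Using $\zeta=O(r^3)$ and Eq. (B1), we obtain

$$\zeta\cdot\Delta X\big|_{r_1}=\int_{r<r_1}Kp\theta\,dV+O(D^2+\epsilon\Pi).$$

Together with Eq. (B5), this proves Eq. (12) with $\delta^2$ in place of $(M-M_0)^2$.

To finish, apply step 1 relative to the cold star with central pressure $p(0)$. This gives

$$\Delta X(r_1)=[p(0)-p_{\rm c}]\,Z(r_1)+o(\delta)+O(\|\theta\|).$$

Since $dM/dp_{\rm c}\ne0$, Eq. (B5) with $L=M$ yields $\delta\lesssim|M-M_0|+\|\theta\|+\Pi$. Hence $\delta^2\lesssim(M-M_0)^2+\epsilon\Pi$, as required.

**5. The explicit kernel.** Write $\psi=(B-J,\Psi,-a)$. The relation $J=\psi\cdot F$ becomes

$$vB=(B-J)+\Psi(8P-2U)-a\Big[A+\frac{4\gamma-A^2/\gamma}{k}\Big].$$

Using $\partial_Pv=-v/\gamma$ and $\partial_Uv=v(1-v^2)/(2\gamma)$, we find $\psi\cdot\partial_PF=S/v$, so $\phi=4\pi r^2S/v$. The function $F$ depends on $\ln r$ only through $P$, so $d(B-J)/d\tau=-2PS/v$. These relations and the other two adjoint equations give Eq. (10), since $q/v=1+q$. The surface values (11) follow from Eq. (A5).

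In vacuum, Eq. (11) holds at every radius. There

$$S=\frac{(4-3v)B}{\gamma}+\frac{a(6u^2-4ku-8)}{k},\qquad K=\frac{(1+q)S}{r},$$

which is Eq. (9). ∎

As a check, take a uniform Newtonian star, for which $u=k=1$, $H(R_0)=5R_0^2/2$, $\Lambda_0=R_0^5/(2M_0^5)$ and $M_0\Lambda'=-10\Lambda_0/3$. Put $x=r/R_0$ and let a subscript s denote surface values, so that $a_{\rm s}q_{\rm s}^2=5\Lambda_0/6$. At leading order in the compactness, Eq. (10) is solved by

$$a=a_{\rm s}x,\qquad J=B=15a_{\rm s}q_{\rm s}(x-x^3),\qquad \Psi=\tfrac52a_{\rm s}(x-1/x).$$

Thus $K=25\Lambda_0R_0/(3M_0^2)$ throughout the star, matching Eq. (9) at the surface. A uniform $\theta>0$ has $\Pi=\theta M_0^2/(5R_0)$, so Eq. (12) predicts $\mathcal B/\Lambda_0=5\theta/3$. This agrees with the exact scaling $\Lambda\propto\varepsilon^{-5/3}$ at fixed mass.

## Appendix C: Envelope calculations

**Proof of the corollary.** Fix a small $\ell>0$. For $r\le R_0+\ell$, the values of $K$ lie in the range of $\bar K$, up to an error that vanishes with $\ell$. It remains to treat $r>R_0+\ell$.

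For small $\epsilon$, $p_\flat$ vanishes beyond $R_0+\ell/2$. Since $p$ decreases outwards and $\int|p-p_\flat|\,d\tau\lesssim\Pi$, the pressure $p_\ell$ at $R_0+\ell$ is $O(\Pi/\ell)$. Hence

$$\int_{r>R_0+\ell}(1-\theta)\,p\,d\tau=\int_0^{p_\ell}p\,h'(p)\,dp\le p_\ell\,h(p_\ell)=o(\Pi).$$

We may therefore replace $p\theta$ by $p$ in this region.

The condition $\varepsilon\ge3p$ makes $pe^{4\Phi}$ non-increasing. By Eq. (B3), $e^{2\Phi}$ is proportional to $1-2M_0/r$ up to a factor $1+O(\epsilon)$. To this accuracy, $p$ is a positive superposition of the profiles $(1-2M_0/r)^{-2}$ restricted to intervals $[R_0+\ell,r']$. The mean of $K$ against such a profile tends to $\bar K(r')$ as $\ell\to0$, uniformly in $r'$. Letting $\epsilon\to0$ and then $\ell\to0$ proves Eq. (13).

For optimality, keep the central pressure fixed. A small constant $\theta$ in a narrow shell realises any interior value of $K$ to arbitrary accuracy. For $R_0<r'<R_*$, follow the cold star until the pressure has fallen to $p_1$, continue with $\varepsilon=3p$ out to $r'$, and finish with cold matter.

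As $p_1\to0$, we have $p/(\varepsilon_0+p)\le h(p)\to0$, so $\theta\to1$ in the hot layer. The thickness of the cold cap tends to zero, $\Pi=O(p_1)$, and $p\propto e^{-4\Phi}$ in the layer. The stellar radius therefore tends to $r'$, and $\mathcal B/\Pi\to\bar K(r')$. In both constructions $D=O(\Pi)$, so Eq. (B5) gives $M-M_0=O(\Pi)$. ∎

**Proof of Theorem 2.** Write Eq. (8) as $H=H_++\Lambda H_-$, with $H_\pm>0$, and let $u_\pm$ be the corresponding solutions of Eq. (7). Direct substitution gives $u_+=4k$. We also have $u_-<0$, because $u_-\to-1$ at infinity and a non-negative solution would stay positive. For every $\hat u>0$ it follows that

$$\hat\Lambda=\frac{H_+}{H_-}\,\frac{4k-\hat u}{\hat u-u_-},\qquad \hat H=H_+\frac{4k-u_-}{\hat u-u_-}, \tag{C1}$$

with $H_\pm$ and $u_-$ evaluated for mass $\hat M$. The hatted quantities are therefore well defined.

Let $d\lambda=(1+q)\,dr/r=d\ln(re^\Phi)$. By Eq. (A3), $r^2e^{2\Phi}U=\chi^2m_{\rm T}^2$ increases outwards to its surface value $M^2$. This proves the bounds on $\chi$. The Tolman mass also increases, since $\dot m_{\rm T}=z\,m_{\rm T}$.

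At given $Y$, the true and vacuum values of $dY/d\lambda$ differ by

$$\Big(\hat v-v,\;8P,\;-\frac{2P(4+\chi^2\hat u^2)}{k}\Big),\qquad \hat v-v=\frac{2P}{U}\,\frac{\hat v\chi}{1+\chi}.$$

The vacuum flow leaves $\hat M$ and $\hat\Lambda$ unchanged, so we need only contract this difference with the gradients (A5). Using $P\,d\lambda=(1+q)p\,dV/r$, $\hat M/U=r/\hat q$ and $\hat f^{1/2}/k=1/(1+\hat q)$, we obtain Eq. (14). The mass bounds follow because $\hat M$ increases and

$$\frac4{\hat q}+\frac{2\chi}{1+\chi}<\frac{4r}{\hat M}.$$

Near the centre $\hat u=u\gamma/U\to0$, so $\hat\Lambda>0$. It cannot reach zero inside the star, because Eq. (14) gives $d\hat\Lambda>0$ when $\hat u=4k$. Thus $0<\hat u\le4k$. Equation (C1) then implies $\hat H\ge H_+$ and $0<W\le4kH_+$, where $W=\hat H\hat u$. The numerator in Eq. (14) is consequently at most

$$(4+2\chi^2)W^2-4kH_+W-8H_+^2\le H_+^2\left[(48+32\chi^2)k^2-8\right]\le\chi^2H_+^2(80k^2-8).$$

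The first inequality uses convexity in $W$. Since $U=\hat M^2/[r(r-2\hat M)]$, this gives

$$d\hat\Lambda\le\chi^2g(r,\hat M)\,p\,dV.$$

The function $g$ decreases with $M$ for $r>2M$, and $\chi\le M/m_{\rm T,b}$ for $r\ge r_{\rm b}$. Integration proves Eq. (15).

For the last assertion, Eq. (A3) gives

$$\frac{d\hat u}{d\lambda}=\Big(\frac4{\chi^2}-1\Big)\hat u+\frac1k\Big(\frac4{\chi^2}-\chi^2\hat u^2\Big).$$

At $\hat u=5/3$ and $1\le\chi\le1.2$, the first term exceeds $2.9$ and the second exceeds $-1.3$. The condition $\hat u\ge5/3$ therefore persists outwards. For $r\ge3M$ we have $k\le2/\sqrt3$, so $6\hat u^2-4k\hat u-8>0$. By Eq. (14), $\hat\Lambda$ is non-decreasing for $r\ge r_{\rm b}$. ∎
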